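\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\F{\mathcal F}
\def\N{\mathcal N}
\def\G{\mathcal G}
\def\CM{\overline{\mathcal M}}
\def\Ob{\mathrm{Ob}}
\def\QM{\mathrm{QM}}
\def\red{\mathrm{red}}
\def\main{\mathrm{main}}
\def\Div{\mathrm{Div}}

\begin{document}

\title{\bf Counting Curves with Arbitrary Singularities\\ by Gromov--Witten Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the G\"ottsche--Yau--Zaslow formula from nodal curves to curves with
arbitrary prescribed singularities. In particular, the numbers of curves on K3
surfaces with a fixed collection of singularities and any number of nodes are
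the coefficients of a quasimodular form divided by $\Delta$. The proof combines
a boundary recursion for descendent invariants with a sum formula for elliptic
surfaces.
\end{abstract}

\vskip.3in

The G\"ottsche--Yau--Zaslow formula \cite{g,t} describes the numbers of nodal
curves in a linear system on a surface in terms of quasimodular forms. Curves
with other singularities are also counted by universal polynomials \cite{lt,r}.
To our knowledge it has remained open whether their generating functions are
modular. We show that they are, for every choice of singularities.

Fix distinct types $\alpha_1,\dots,\alpha_s$ of isolated plane curve
singularities other than the node, either all analytic or all topological. Let
$c_i$ be the codimension of the type $\alpha_i$ in a versal deformation,
$\delta_i$ its delta invariant and $r_i$ its number of branches. Put
$w_i=2r_i+4(c_i-\delta_i)$. For $a=(a_1,\dots,a_s)$, let $N_{a,d}(S,L)$ be the
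universal polynomial that counts curves with $a_i$ singular points of type
$\alpha_i$, with $d$ nodes and with no other singularities, in a general
subsystem of $|L|$ of dimension $d+a\cdot c$. We set $N_{a,d}=0$ for $d<0$. Write
\[
D=q\frac{d}{dq},\qquad
G_k=\frac{\zeta(1-k)}{2}+\sum_{n\ge1}\sigma_{k-1}(n)q^n,\qquad
\Delta=q\prod_{n\ge1}(1-q^n)^{24},
\]
and let $\QM_{\le w}\subset\Q[G_2,G_4,G_6]$ be the space of quasimodular forms
of weight at most $w$.

\begin{theorem}\label{main}
There are power series $X=\sum X_a(q)u^a$ and $Y=\sum Y_a(q)u^a$ in
$u=(u_1,\dots,u_s)$, with
\[
X_0=DG_2,\qquad Y_0=1,\qquad X_a\in\QM_{\le 4+a\cdot w},\qquad
Y_a\in\QM_{\le a\cdot w},
\]
and power series $B_1,B_2\in\Q[[q,u]]$, such that for every smooth projective
surface $S$ and line bundle $L$
\begin{equation}\label{gyz}
\sum_{a,d}N_{a,d}(S,L)\,u^aX^{d+a\cdot c}\ =\
\Big(\frac Xq\Big)^{\chi(L)}
\Big(\frac{q^2\,Y}{\Delta\,DX}\Big)^{\chi(\O_S)/2}
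B_1^{K_S^2}\,B_2^{L\cdot K_S}.
\end{equation}
If $N_{a,d}(h)$ denotes the value of $N_{a,d}$ on a K3 surface with $L^2=2h-2$,
then the curves through $m\ge0$ points are counted by
\begin{equation}\label{k3}
\sum_{a}\sum_{h\ge0}N_{a,\,h-m-a\cdot c}(h)\,u^aq^{h-1}\ =\ \frac{X^m\,Y}{\Delta}.
\end{equation}
\end{theorem}

Thus, when $K_S$ is numerically trivial, finitely many coefficients determine
$N_{a,d}$ for all $d$. For example, if $\alpha_1$ is the ordinary cusp then
\[
X_1=\sum_{n\ge1} n\big(\sigma_3(n)-(2n-1)\sigma_1(n)\big)q^n,\qquad
Y_1=24\sum_{n\ge1}(n-1)\sigma_1(n)q^n .
\]

\medskip
At $u=0$, formula (\ref{k3}) is that of Bryan and Leung \cite{bl}, and
(\ref{gyz}) was conjectured by G\"ottsche \cite{g} and proved by Tzeng \cite{t};
see \cite{kst} and the survey \cite{bd}. For other singularities, formulas in
small codimension were found by Kleiman and Piene \cite{kp} and by Kazarian
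\cite{ka}. Li and Tzeng \cite{lt} and Rennemo \cite{r} proved that the full
generating function is a product of powers of four universal series.
Theorem~\ref{main} expresses two of the four by quasimodular forms, as in the
nodal case. G\"ottsche and Kikwai \cite{gk} had observed quasimodular factors in
the related problem of a multiple point at a fixed position.

Our method comes from Lee's calculation for elliptic surfaces \cite{le}, which
builds on Ionel and Parker \cite{ip}. Lee evaluates one genus one descendent
invariant twice. The topological recursion relation writes it as a curve count
plus boundary corrections, and the sum formula along an elliptic fiber writes it
in terms of $G_2$. The same sum formula splits off point conditions one at a
time. We keep this plan, but replace the genus one relation by a recursion that
expresses any singularity condition by descendents and boundary terms, uniformly
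in the number of nodes. The descendents are quasimodular by the theorem of
Maulik, Pandharipande and Thomas \cite{mpt}. The recursion is close in spirit to
Kazarian's Thom polynomials \cite{ka}, to completed cycles \cite{op}, and to the
comparison of standard and reduced invariants in genus one \cite{z}.

We do not identify $B_1$ and $B_2$, and the weight bounds are not sharp. As
usual, $N_{a,d}(S,L)$ is claimed to be an actual number of curves only for
sufficiently ample $L$.

\medskip
Section 1 collects the results that we quote. Section 2 deduces
Theorem~\ref{main} from three formulas. Section 3 shows that the space of stable
maps is locally determined by the germ of a map along its marked points, nodes
and contracted components. Section 4 introduces the cycles that depend only on
these germs, and Section 5 proves the recursion for them. Section 6 proves the
sum formula. Section 7 computes $X_1$ and $Y_1$ for the cusp, the tacnode and
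the triple point.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Universal Polynomials and Reduced Invariants}

We work over $\C$, with rational coefficients in Chow groups and cohomology.

\begin{theorem}[\cite{lt,r}]\label{univ}
For each $(a,d)$ there is a polynomial $N_{a,d}$ in $L^2$, $L\cdot K_S$,
$K_S^2$, $c_2(S)$ which gives the count described above whenever $L$ is $k$-very
ample, for some $k$ depending only on $(a,d)$. Moreover
\[
\sum_{a,d}N_{a,d}\,u^at^d=A_1^{L^2}A_2^{L\cdot K_S}A_3^{K_S^2}A_4^{c_2(S)}
\]
for some $A_i\in\Q[[t,u]]$ with constant term $1$.
\end{theorem}

We will use cycles in a coherent sheaf $\F$ on a Deligne--Mumford stack $M$, as
in \cite{cl}. Let $|\F|$ be the set of pairs $(x,v)$ with $v$ in the fiber
$\F(x)$. Choose a surjection $\mathcal E\to\F$ from a vector bundle; one exists
in all our cases. A subset $Z\subset|\F|$ is called closed, constructible or
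irreducible if its preimage $Z_{\mathcal E}\subset\mathcal E$ is. For closed $Z$
of pure dimension put
\[
\dim Z=\dim Z_{\mathcal E}-\operatorname{rk}\mathcal E,\qquad
0^!Z=0_{\mathcal E}^![Z_{\mathcal E}]\in A_*(M).
\]
These notions do not depend on $\mathcal E$. In particular, taking preimages
under a surjection of sheaves does not change $0^!$.

Now let $S$ be a K3 surface and $L$ a primitive effective class with $L^2=2h-2$.
For a family of stable maps $\pi:\mathcal C\to T$, $f:\mathcal C\to S$, put
\[
\N=\mathcal Ext^1\big([\,f^*\Omega_S\to\Omega_{\mathcal C/T}(\textstyle\sum p_i)\,],\ \O_{\mathcal C}\big),
\]
with the complex in degrees $-1,0$. This sheaf commutes with base change, and
the map $f^*T_S\to\N$ is onto away from the nodes. The obstruction sheaf of
$\CM_{g,n}(S,L)$ is $\Ob=R^1\pi_*\N$. The symplectic form and the map
$H^1(f^*\Omega_S)\to H^1(\omega_C)$ define a surjection $\Ob\to\O$, with kernel
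$\Ob^{\red}$. The intrinsic normal cone \cite{bf} defines a cycle $\mathfrak C$
in $\Ob$, which lies in $\Ob^{\red}$ \cite{kl}. The reduced class \cite{mpt} is
\[
[\CM_{g,n}(S,L)]^{\red}=0^!\,\mathfrak C\ \in A_{g+n},
\]
where $0^!$ is taken in $\Ob^{\red}$.

On an elliptic K3 surface with section $\mathsf s$ and fiber $\mathsf f$ put
\[
\big\langle\tau_{k_1}(\gamma_1)\cdots\tau_{k_n}(\gamma_n)\big\rangle=
\sum_{h\ge0}q^{h-1}\int_{[\CM_{g,n}(S,\mathsf s+h\mathsf f)]^{\red}}
\prod_i\psi_i^{k_i}ev_i^*\gamma_i ,
\]
where the genus $g$ is fixed by the dimension.

\begin{theorem}[\cite{bl,mpt}; see {\cite[\S1.3]{o}}]\label{qm}
This series lies in $\Delta^{-1}\QM_{\le2g+2n}$, and
$\langle\tau_0(pt)^m\rangle=(DG_2)^m/\Delta$. If $e$ of the classes $\gamma_i$
equal $pt$ and the others equal $1$, then $\Delta$ times the series is
homogeneous of weight $2g+2e$.
\end{theorem}

\begin{defn}
A \emph{universal class} on $n$ markings is a polynomial $P$ in the classes
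$\psi_i$, $ev_i^*c_2(S)$ and $(ev_i\times ev_l)^*[\text{diagonal}]$. It has
\emph{type} $(j,n)$ if it is homogeneous of degree $j+n$ with $j\ge0$. In that
case put
\[
GW_P(h,m)=\int_{[\CM_{m+j,n}(S,L)]^{\red}}P\cdot H^m,\qquad
\Gamma^P_m=\sum_{h\ge0}GW_P(h,m)\,q^{h-1},
\]
where $H=\pi_*f^*(pt)$.
\end{defn}

By deformation invariance $GW_P(h,m)$ depends on $(S,L)$ only through $h$. The
divisor of $Rf_*\O_{\mathcal C}$ in the sense of \cite{km} defines a morphism
$\Div:\CM_{g,n}(S,L)\to|L|=\P^h$, and $H$ is the pullback of the hyperplane
class. The construction of $\Div$ is local on $S$ and commutes with base change.
Where $f$ is a closed embedding it gives the image of $f$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Generating Function --- Outline}

For each $h\ge2$ fix a K3 surface with $\operatorname{Pic}S=\mathbb ZL$, $L$
ample and $L^2=2h-2$. All curves in $|L|$ are integral, and $L$ is $k$-very
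ample as soon as $L^2\ge4k$ \cite{kn}. Fix $a$ and put
\[
j_0=a\cdot(c-\delta),\qquad n_0=a\cdot r,\qquad\text{so that}\quad
2(n_0+2j_0)=a\cdot w .
\]
Call $(h,m)$ \emph{admissible} if $m\ge0$, $\ell=h-m\ge0$, and $h$ is so large
that $L$ is $2\ell$-very ample and $N_{a,\ell-a\cdot c}(h)$ is enumerative. For
each $\ell\ge0$ this holds for all large $h$.

The theorem follows from three formulas. In Section 5 we find finitely many
rational numbers $b_i$, and universal classes $P_i$ of types $(j_i,n_i)$ with
$n_i+2j_i\le n_0+2j_0$, such that
\begin{equation}\label{rec}
N_{a,\,h-m-a\cdot c}(h)=\sum_ib_i\,GW_{P_i}(h,m)\qquad
\text{for all admissible }(h,m).
\end{equation}
In Section 6 we show that for every $P$ of type $(j,n)$ there is a polynomial
$p$ with coefficients in $\Q((q))$ such that, for all $m\ge0$,
\begin{align}
\Gamma^P_m&=p(m)\,(DG_2)^m,\label{sum1}\\
\Gamma^P_m&\in\Delta^{-1}\QM_{\le4m+2j+2n}.\label{sum2}
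\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $\ell$. By (\ref{sum1}), the coefficient of $q^{m+\ell-1}$ in
$\Gamma_m^P$ is the coefficient of $q^{\ell-1}$ in $p(m)(DG_2/q)^m$. It is
therefore a polynomial in $m\ge0$. For $\ell<0$ it vanishes, since $H^m=0$ for
$m>h$. For $\ell\ge0$ the number $N_{a,\ell-a\cdot c}(m+\ell)$ is also a
polynomial in $m$. Hence (\ref{rec}) holds for all $h,m\ge0$.

Let $F_m$ be the left side of (\ref{k3}). By (\ref{sum2}), the coefficient of
$u^a$ in $\Delta F_m$ lies in $\QM_{\le4m+a\cdot w}$.

Next rewrite Theorem \ref{univ} as
\begin{equation}\label{mult}
\sum_{a,d}N_{a,d}\,u^at^{d+a\cdot c}
=U^{\chi(L)}\,V^{\chi(\O_S)/2}\,C_1^{K_S^2}\,C_2^{L\cdot K_S},
\end{equation}
with $U,V,C_i\in1+t\,\Q[u][[t]]$. As in \cite{g}, let $t=X(q,u)$ be the inverse
of the substitution $q=t/U(t)$. On a K3 surface $\chi(L)=h+1$ and
$\chi(\O_S)=2$, so Lagrange inversion gives
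\[
F_m=\sum_{h\ge0}q^{h-1}\,[t^h]\big(t^m\,U^{h+1}V\big)=X^m\,V(X)\,\frac{DX}{q^2}.
\]
Define $Y=\Delta F_0$ and $B_i=C_i(X)$. Then (\ref{k3}) holds, and (\ref{mult})
becomes (\ref{gyz}). The nodal formula \cite{t} gives $Y_0=1$ and $X_0=DG_2$.
Finally $X=\Delta F_1/Y$, and the weight bounds follow because $a\cdot w$ is
additive in $a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Special Germs of Stable Maps}

Let $(h,m)$ be admissible and $\ell=h-m$. Let $\P^\circ\subset|L|$ be the open
set of curves of geometric genus at least $m$. Integral curves of geometric
genus $g$ on a K3 surface move in families of dimension at most $g$. So the
complement of $\P^\circ$ has dimension less than $m$, and the degree gives an
isomorphism $A_m(\P^\circ)\cong\Q$.

A curve $\bar C\in\P^\circ$ has total delta invariant at most $\ell$. Its
singular subscheme $\operatorname{Sing}\bar C$, cut out by a local equation and
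its partial derivatives, thus has length at most $2\ell$. By admissibility,
\begin{equation}\label{versal}
H^0(S,L)\to H^0\big(L|_{\operatorname{Sing}\bar C}\big)\quad\text{is onto.}
\end{equation}
In other words, $\P^\circ$ induces a versal deformation of the singularities of
$\bar C$. For the deformation theory of plane curve germs we refer to \cite{gls}.

Put
\[
M_{j,n}=\Div^{-1}(\P^\circ)\subset\CM_{m+j,n}(S,L).
\]
This stack is proper over $\P^\circ$, and it is empty for $j<0$. Each of its
maps is birational on one component of the domain and contracts all others. Let
$M^\circ_{j,n}$ be the locus where the domain is smooth, and let
$M^{\main}_{j,n}$ be its reduced closure.

\begin{defn}
The \emph{special locus} $\Sigma\subset C$ of a stable map $x=(C,p_i,f)$ is the
union of its markings, nodes and contracted components. The \emph{special germ}
of $x$ is the analytic germ $f:(C,\Sigma)\to(S,f(\Sigma))$. An
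\emph{isomorphism} of special germs is a pair of isomorphisms, of the sources
and of the targets, that commutes with the maps and preserves each marking. The
same terms apply to families.
\end{defn}

The special germ does not see unmarked singular points of the image whose
preimages are smooth points of $C$. This is why the recursion will not depend on
the number of nodes.

\begin{lemma}\label{lift}
Let $A'\to A$ be a surjection of local Artin algebras with kernel $\C\epsilon$,
and let $z$ be a deformation of $x\in M_{j,n}$ over $A$. Any extension to $A'$
of the special germ of $z$ becomes the special germ of an extension of $z$,
after composition with $\mathrm{id}+\epsilon v$ for a suitable vector field $v$
on $(S,f(\Sigma))$.
\end{lemma}

\begin{proof}
Let $\bar C=f(C)$, and let $p$ run over $f(\Sigma)$ and the singular points of
$\bar C$. The parts of $C$ over a small ball around $p$ that do not belong to
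the special germ are unmarked discs. Extend the map arbitrarily on them. Taking
divisors gives extensions to $A'$ of the germs of $\Div(z)$ at the points $p$.

Choose any extension of $\Div(z)$ to a point of $\P^\circ(A')$. At $p$ the two
local equations differ by $\epsilon$ times a local section of $L$. By
(\ref{versal}) we can change the global extension so that each of these sections
vanishes on $\operatorname{Sing}\bar C$. The differences are then removed by
automorphisms $\mathrm{id}+\epsilon v$ of the balls. Over the punctured balls
the local maps are isomorphisms onto the global divisor, so they glue to it.
This produces the required extension of $z$.
\end{proof}

For a family of stable maps, viewed as a morphism $f:\mathcal C\to S\times T$,
the sheaf $R^1f_*\N$ has finite support over $T$. Its direct image $Q$ on $T$ is
the \emph{local obstruction sheaf}. It commutes with base change, depends only
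on the special germ of the family, and vanishes where the domain is smooth. The
Leray spectral sequence gives a map $\Ob\to Q$.

\begin{lemma}\label{obs}
The map $\Ob^{\red}\to Q$ is bijective on all fibers over $M_{j,n}$.
\end{lemma}

\begin{proof}
At a point $x$ with image $\bar C$ there is an exact sequence
\[
0\to H^1(S,f_*\N)\to\Ob(x)\to Q(x)\to0 .
\]
Let $\mathcal J\subset\O_{\bar C}$ be the ideal of $\operatorname{Sing}\bar C$.
The map $T_S\to f_*\N$ has cokernel of finite length. Its image modulo torsion
is $\mathcal J\cdot\O_{\bar C}(L)=\mathcal J\omega_{\bar C}$. So $H^1(f_*\N)$ is
a quotient of $H^1(\mathcal J\omega_{\bar C})$, and the latter equals
$H^1(\omega_{\bar C})=\C$ by (\ref{versal}).

A principal part of $f^*T_S$ at a general point of $\bar C$ defines a class in
$\Ob(x)$ that maps to zero in $Q(x)$. Its image under $\Ob\to\O$ is a residue,
which we can make nonzero. Hence $H^1(f_*\N)$ is a line complementary to
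$\Ob^{\red}(x)$.
\end{proof}

Let $J_k$ be the affine space of $k$-jets of maps $(\C,0)\to(\C^2,0)$, and let
$\mathsf A^e_k$ be the group of $k$-jets of automorphisms of $(\C^e,0)$. The
\emph{pattern} of a stable map is the partition $\Pi$ of $\{1,\dots,n\}$ that
records which markings have the same image. Let $M^\Pi\subset M^\circ_{j,n}$ be
the locus with pattern $\Pi$. Choosing $k$-jets of coordinates at the markings
and at their images gives a principal bundle $\widetilde M^\Pi\to M^\Pi$ with
group $\mathsf A_\Pi=(\mathsf A^1_k)^n\times(\mathsf A^2_k)^{|\Pi|}$, and an
equivariant \emph{jet map} $\widetilde M^\Pi\to J_k^n$.

\begin{lemma}\label{jets}
\begin{enumerate}
\item[(a)] $M^\circ_{j,n}$ is smooth of dimension $m+j+n$, and its evaluation
map to $S^n$ is transverse to all diagonals.
\item[(b)] The jet map is smooth.
\item[(c)] Given $k_0\ge1$ and $\ell$, the following holds for all large $k$.
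Let $f$ be the special germ of a point of $M^\Pi$, written in coordinates, and
let $f'$ be any germ with the same $k$-jets. Then $f'=\Phi\circ f$ for an
automorphism $\Phi$ of the target with trivial $k_0$-jet.
\end{enumerate}
\end{lemma}

\begin{proof}
Here the special germ is a collection of maps from pointed discs. Its
deformations extend with arbitrarily prescribed jets and base points. So
smoothness, transversality and (b) follow from Lemma \ref{lift}; the
automorphism $\mathrm{id}+\epsilon v$ preserves the diagonals and is absorbed in
the choice of target coordinates. The dimension is the reduced virtual
dimension, by Lemma \ref{obs}.

For (c), let $(\O,\mathfrak m)$ be the local ring of the image of the germ at
one point. Its conductor exponents and branch multiplicities are bounded in
terms of $\ell$. For large $k$, every function on the discs that vanishes to
order greater than $k$ therefore lies in $\mathfrak m^{k_0+1}$. Apply this to
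the two components of $f'-f$.
\end{proof}

The next result compares the spaces attached to two admissible pairs. We write
$(M,x)$ for the Kuranishi germ of $M_{j,n}$ at $x$.

\begin{prop}\label{compare}
Let $\sigma$ be an isomorphism between the special germs of $x\in M_{j,n}$ and
$x'\in M'_{j,n}$. There is an analytic germ $T$, with smooth maps to $(M,x)$ and
$(M',x')$, such that $\sigma$ extends to an isomorphism between the special
germs of the two families over $T$.
\end{prop}

\begin{proof}
For $p\in f(\Sigma)$ let $C_p\subset(S,p)$ be the image of the special germ. By
finite determinacy and Bertini's theorem, there are coordinates in which $C_p$
is the germ at $0$ of an integral projective plane curve $\{\varphi=0\}$ that is
smooth elsewhere. If $C_p$ is smooth we take a line. Let
$\varphi+\sum\lambda_i\varphi_i$, $\lambda\in\Lambda_p$, be a family of plane
curves in which the $\varphi_i$ form a basis of the Tjurina algebra at $0$.

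Consider pairs consisting of a map from a germ to $\Lambda_p$, and a deformation
over that germ of the part of the special germ lying over $p$, whose divisor is
the induced family of curves. Gluing in the rest of the plane curve identifies
such pairs with deformations of a stable map to $\P^2$ with divisor in the
family $\Lambda_p$. They are therefore represented by an analytic germ
$\mathcal M_p$. Put $\mathcal M=\prod\mathcal M_p$. Through $\sigma$, the same
$\mathcal M$ serves for $x'$.

By versality of $\Lambda_p$, a change of target coordinates depending on the
point of $(M,x)$ gives a map $(M,x)\to\mathcal M$. For each $p$ with $C_p$
smooth, compose also with a variable translation along the line. We obtain
\[
\rho:(M,x)\times(\C^e,0)\to\mathcal M,
\]
where $e$ is the number of such points. The family of germs pulled back by
$\rho$ is isomorphic to the one pulled back from $(M,x)$. We claim that $\rho$
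is smooth. Then $T$ can be taken to be the fiber product of $\rho$ and the
corresponding map $\rho'$.

Let $A'\to A$ be as in Lemma \ref{lift}. Let $(z,t)$ be an $A$-point of the
source, and let $\mu\in\mathcal M(A')$ extend $\rho(z,t)$. By that lemma there
is an extension $(z',t')$ such that the germs $\rho(z',t')$ and $\mu$ differ by
$\mathrm{id}+\epsilon v$ for some vector field $v$. Compare their divisors at
$p$. Since the $\varphi_i$ are independent in the Tjurina algebra, the two
points of $\Lambda_p(A')$ agree and $v$ is tangent to $C_p$.

If $C_p$ is singular this forces $v(p)=0$. If $C_p$ is smooth we arrange
$v(p)=0$ by changing $t'$. Then $v$ lifts to the normalization of $C_p$ and
vanishes there over $p$. Extended by zero on the contracted components, it
becomes a vector field on the source that vanishes at all nodes and markings.
The corresponding automorphism of the source identifies $\rho(z',t')$ with
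$\mu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Natural Cycles}

Fix a finite set $I$ of admissible pairs. Every space, sheaf or cycle below
stands for a collection with one member for each $(h,m)\in I$. The letter $R$
denotes a product of spaces $\CM_{g,k}$ of stable curves, the same for all
members. We use two kinds of sheaves on $M_{j,n}\times R$.

A \emph{jet bundle} is the pullback of a vector bundle on
$[J_k/(\mathsf A^1_k\times\mathsf A^2_k)]^n\times R$, for some $k$, under the
map that takes the jets of $f$ at the markings. Examples are the cotangent
lines, the bundles $ev_i^*T_S$, and the bundles of jets at $p_i$ of sections of
$f^*T_S$.

A \emph{gluing rule} identifies some pairs of markings and attaches, at some of
the other markings, families of connected pointed stable curves parametrized by
$R$. Each attached curve is contracted. The rule produces a family of stable
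maps over the closed substack of $M_{j,n}\times R$ on which the markings joined
by the rule have equal images. The local obstruction sheaf of this family,
extended by zero, is called a \emph{glued obstruction sheaf}. The empty rule
gives the sheaf $Q$ itself.

\begin{lemma}\label{present}
For each glued obstruction sheaf $Q$ there is a jet bundle $V$ and a map
$\phi:V\to Q$ that is compatible with isomorphisms of special germs and is onto
over $M^\circ_{j,n}\times R$.
\end{lemma}

\begin{proof}
Let $G$ be an attached curve and $\partial G$ its divisor of attaching points.
The spaces $H^1(\O_G(-\partial G))\otimes T_{f(G)}S$ form a jet bundle. Let $V$
be the sum of these bundles over all $G$. The inclusions
$\O_G(-\partial G)\otimes f^*T_S\subset f^*T_S$ and the map $f^*T_S\to\N$ define
$\phi$. Over $M^\circ_{j,n}\times R$, the cokernel of the composite map to $\N$
has support finite over $S$. So its $R^1f_*$ vanishes and $\phi$ is onto.
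\end{proof}

From now on $\F=Q\oplus W$, where $Q$ is zero or a glued obstruction sheaf and
$W$ is a jet bundle. An isomorphism between the special germs of $x$ and $x'$
identifies $\F(x,y)$ with $\F(x',y)$ for every $y\in R$. Here $x$ and $x'$ may
belong to the same member of $I$ or to different ones.

\begin{defn}
A constructible subset of $|\F|$ is \emph{natural} if all these identifications
preserve it. A \emph{natural cycle} is a linear combination of natural closed
subsets of pure dimension $m+e$, where $e$ and the coefficients do not depend on
$(h,m)$.
\end{defn}

\begin{lemma}\label{local}
Let a subset or cycle be obtained from natural sets and from the special germ of
the universal family by a construction that is local in the analytic topology of
$M_{j,n}$ and commutes with smooth base change. Then it is preserved by all
isomorphisms of special germs.
\end{lemma}

\begin{proof}
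Given $\sigma$, take a small representative of the germ $T$ of Proposition
\ref{compare}. The special loci form a closed set that is proper over $T$. So
the isomorphism of families identifies the special germs over every point of
$T$. The pullbacks to $T$ of the two members of any natural set therefore
coincide. The construction then gives the same result on $T$ for both families.
Now restrict to the base point.
\end{proof}

The lemma applies to closures, to cycles of normal cones, and to limits of
one-parameter families of cycles. It also applies to the union of those
components of a cycle that have a given multiplicity, or whose general point has
a given pattern or topological type.

\begin{lemma}\label{cone}
On $M_{j,n}$ we have
\[
[M_{j,n}]^{\red}=[M^{\main}_{j,n}]+0^!Z,
\]
where $Z$ is a natural cycle in $Q$ that lies over the complement of
$M^\circ_{j,n}$.
\end{lemma}

\begin{proof}
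By Lemma \ref{obs} we may regard $\mathfrak C$ as a cycle in $Q$. Embed $(M,x)$
in a smooth germ, with ideal $\mathcal I$. By the construction in \cite{bf},
$\mathfrak C$ is the image of the normal cone of this embedding, component by
component and with the same multiplicities.

A point of that cone over $x$ is a linear form on
$\mathcal I/\mathfrak m\mathcal I$. It defines a small extension of
$\O_{M,x}/\mathfrak m^k$ for large $k$, and its image in $\Ob(x)$ is the
obstruction class of the universal map for this extension. Its image in $Q(x)$
is thus the obstruction class of the special germ. This description is unchanged
when $(M,x)$ is replaced by a germ smooth over it. By Lemma \ref{local},
$\mathfrak C$ is natural.

The stack $M^\circ_{j,n}$ is smooth and $Q$ vanishes on it. So $\mathfrak C$ is
the preimage of $M^{\main}_{j,n}$ in $|Q|$ plus a cycle $Z$ of the required
kind.
\end{proof}

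%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Boundary Recursion}

This section proves (\ref{rec}). We first describe the boundary.

Given $x\in M_{j,n}$, normalize its non-contracted component and mark the
special points on it. This gives a point of some $M^\circ_{j',n'}$, from which
$x$ is recovered by a gluing rule. The discrete data of this rule form the
\emph{type} $\Theta$ of $x$. Put $R_\Theta=\prod_G\CM_{g_G,n_G}$. Here $G$ runs
over the maximal connected contracted subcurves, $g_G$ is the arithmetic genus,
and $n_G$ counts markings and attaching points.

Let $M_\Theta\subset M_{j',n'}\times R_\Theta$ be the closed substack on which
the rule applies. The gluing map $\xi:M_\Theta\to M_{j,n}$ is finite. The
preimage of the locus of type $\Theta$ is the part of $M_\Theta$ over
$M^\circ_{j',n'}$. Over this locus the fibers of $\xi$ are torsors under the
finite group $\operatorname{Aut}\Theta$ of relabelings. Counting genera and
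markings gives
\begin{equation}\label{drop}
(n+2j)-(n'+2j')=\sum_G(2g_G-2+n_G).
\end{equation}
Every term on the right is positive. If the domain of $x$ is singular and there
is no $G$, then $j'<j$. So $n'+3j'<n+3j$ for every type with singular domain.

\medskip
For a Chow class on $M_{j,n}\times R$, let $\deg$ denote the degree of the
$m$-dimensional part of its direct image in $\P^\circ$. It is a function on $I$.
For $P$ of type $(j,n)$ we have
\[
\deg\big(P\cap[M_{j,n}]^{\red}\big)=GW_P .
\]
Let $\G_v$ be the space of functions on $I$ spanned by the $GW_P$ with $P$ of
type $(j,n)$ and $n+2j\le v$.

\begin{prop}[Recursion]\label{recursion}
Let $Z$ be a natural cycle in $\F=Q\oplus W$ on $M_{j,n}\times R$, and let $P$
be a universal class with coefficients in $A^*(R)$. Then
\[
\deg(P\cap0^!Z)\in\G_{n+2j}.
\]
\end{prop}

\begin{proof}
We use induction on $n+3j$. Call a class on $M_{j,n}\times R$ \emph{known} if
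its product with every such $P$ has degree in $\G_{n+2j}$.

\medskip\noindent
{\bf Step 1.} \emph{If $Z$ lies over the complement of $M^\circ_{j,n}$, then
$0^!Z$ is known.}

By Lemma \ref{local} we may assume that $Z$ is a natural closed set whose
components all have the same generic type $\Theta$. Take its preimage in
$|\xi^*\F|$ over $M^\circ_{j',n'}$, and let $Z'$ be the closure. Then
\[
\xi_*\,0^!Z'=|\operatorname{Aut}\Theta|\cdot0^!Z .
\]
We check that the induction hypothesis applies to $Z'$ on
$M_{j',n'}\times R_\Theta\times R$.

A composite of gluing rules is a gluing rule, so $\xi^*Q$ extends by zero to a
sheaf of the allowed kind. The bundle $\xi^*W$ is the restriction of a jet
bundle. Indeed, at a marking on a contracted curve the jet of $f$ is zero, the
source coordinates are parametrized over $R_\Theta$, and the target coordinates
are those of an attaching point. In the same way $\xi^*P$ is the restriction of
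a universal class with coefficients in $A^*(R_\Theta\times R)$.

Finally, an isomorphism of special germs in $M_{j',n'}$ glues with the identity
on the contracted curves to an isomorphism of special germs in $M_{j,n}$. So
$Z'$ is natural. Step 1 now follows from (\ref{drop}) and the induction
hypothesis.

\medskip\noindent
{\bf Step 2.} \emph{The class $[M^{\main}_{j,n}\times R]$ is known.}

After integrating over $R$ we may assume that $R$ is a point. The reduced class
is known by the definition of $\G_{n+2j}$. Now use Lemma \ref{cone} and Step 1.

\medskip\noindent
{\bf Step 3.} \emph{If $Q=0$, then $0^!Z$ is known.}

We may assume that $Z\subset W$ is a natural closed set and that the general
points of its components lie over $M^\Pi$, for a single pattern $\Pi$. We use a
second induction, on the number of blocks of $\Pi$, for all jet bundles at once.

Suppose that $W$ is defined by $k_0$-jets, and choose $k\ge k_0$ as in Lemma
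\ref{jets}(c) for all members of $I$. Then $W$ comes from an
$\mathsf A_\Pi$-equivariant bundle $W_0$ on $J_k^n\times R$. The jet maps give a
smooth map from the disjoint union over $I$ of the spaces
$W|_{\widetilde M^\Pi\times R}$ to $W_0$. By Lemma \ref{jets}(c) and naturality,
the pullback of $Z$ is a union of fibers of this map. Since smooth maps are
open, it is the preimage of an invariant closed subset $Z_0\subset W_0$ of pure
codimension.

Put $M=M^{\main}_{j,n}\times R$. Let $\mathcal A\to M$ be the smooth bundle
whose points are tuples $(g_1,\dots,g_n)$, where $g_i$ is an arbitrary $k$-jet
at $p_i$ of a map from the domain to $S$. The jets of $f$ define a section
$\iota:M\to\mathcal A$. Its normal bundle $W'$ is the sum of the bundles of
$k$-jets of $f^*T_S$ at the markings, and so is a jet bundle. Using the $g_i$ in
place of $f$, we extend $W$ to a bundle $W_{\mathcal A}$ on $\mathcal A$.

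Let $\mathcal A^\Pi\subset\mathcal A$ be the locus where the points $g_i(p_i)$
agree within each block of $\Pi$. The set $Z_0$ defines a closed subset
$Z_{\mathcal A}\subset W_{\mathcal A}$ lying over $\mathcal A^\Pi$. The group
$\mathsf A_\Pi$ is an extension of $GL_1^n\times GL_2^{|\Pi|}$ by a unipotent
group, and $J_k$ is an affine space on which $GL_1\times GL_2$ acts linearly.
Hence the equivariant class of $Z_0$ is a polynomial in the $\psi_i$ and the
Chern classes of $T_S$, with coefficients in $A^*(R)$. The class of
$\mathcal A^\Pi$ is a product of diagonal classes, and $c_1(S)=0$. It follows
that
\begin{equation}\label{thom}
0^!_W\,\iota^![Z_{\mathcal A}]=P'\cap[M]
\end{equation}
for a universal class $P'$ with coefficients in $A^*(R)$, the same for all
members of $I$. This class is known by Step 2.

We now compute (\ref{thom}) a second way. Let $Z^+\subset W\oplus W'$ be the
cycle of the normal cone of $Z_{\mathcal A}\cap W$ in $Z_{\mathcal A}$. By the
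definition of $\iota^!$ \cite[\S6.2]{f}, the left side of (\ref{thom}) is
$0^!Z^+$. The cycle $Z^+$ is natural by Lemma \ref{local}.

Over $M^\Pi$ the intersection $Z_{\mathcal A}\cap W$ is $Z$, and it is
generically transverse by Lemma \ref{jets}(a,b). So the preimage of $Z$ in
$W\oplus W'$ occurs in $Z^+$ with multiplicity one, and it contributes $0^!Z$.
The general point of any other component of $Z^+$ has either a singular domain
or a pattern strictly coarser than $\Pi$. These components give known classes,
by Step 1 and the second induction. Hence $0^!Z$ is known.

\medskip\noindent
{\bf Step 4.} \emph{The general case.}

By Step 1 we may assume that $Z$ is a natural closed set whose general points
lie over $M^\circ_{j,n}$. Take $\phi:V\to Q$ from Lemma \ref{present}. For
$t\ne0$ put
\[
Z_t=\big\{(v,v',w)\in|V\oplus Q\oplus W|\ :\ (\phi(v)+tv',\,w)\in Z\big\}.
\]
This is the preimage of $Z$ under a surjection, so $0^!Z_t=0^!Z$. The limit
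cycle $Z_{\lim}$ as $t\to0$ is natural by Lemma \ref{local}, and
$0^!Z_{\lim}=0^!Z$.

Over $M^\circ_{j,n}\times R$ the map $(v,v')\mapsto\phi(v)+tv'$ is onto for
$t=0$ as well. So over this open set $Z_{\lim}$ is the preimage of
$\{(v,w):(\phi(v),w)\in Z\}$. Let $Z_V\subset V\oplus W$ be the closure of the
latter set. It is natural, and $Z_{\lim}$ is the preimage of $Z_V$ plus a
natural cycle over the boundary. Steps 3 and 1 show that $0^!Z$ is known.
\end{proof}

\begin{proof}[Proof of (\ref{rec})]
Choose a partition $\Pi$ of $\{1,\dots,n_0\}$ with $a_i$ blocks of size $r_i$
labeled by $\alpha_i$, for each $i$. Let
$Z^\circ\subset M^\Pi\subset M_{j_0,n_0}$ be the locus where the marked branches
in each block form a germ of the type given by the label. This set is natural.
It is the preimage of an invariant constructible set of jets.

Call a point of $Z^\circ$ \emph{good} if no unmarked branch passes through the
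image of a marking and all other singular points of the image are nodes. A point
that is not good has one of the following: an extra branch through the image of
a marking, a further point with $df=0$, two further tangent branches, or three
further branches through one point. Mark these with $1,1,2,3$ new markings
respectively. By Lemma \ref{jets}(a,b) they impose $2,2,3,4$ conditions,
independent of the jets at the old markings. So the good points are dense in
$Z^\circ$.

By the genus formula, the image of a good point has
$h-m-j_0-a\cdot\delta=\ell-a\cdot c$ nodes. The good points therefore map onto
the locus of curves in $\P^\circ$ with exactly the prescribed singularities and
this number of nodes. Every fiber has $\prod a_i!\,(r_i!)^{a_i}$ points. By
(\ref{versal}) this locus has pure dimension $m$, and by admissibility its
degree is $N_{a,\ell-a\cdot c}(h)$. It is empty if $\ell<a\cdot c$.

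Let $Z$ be the $m$-dimensional part of the closure of $Z^\circ$. It is a natural
cycle in $\F=0$, and
\[
\deg Z=\prod_ia_i!\,(r_i!)^{a_i}\cdot N_{a,\ell-a\cdot c}(h).
\]
Proposition \ref{recursion} now gives (\ref{rec}) for all $(h,m)\in I$.

It remains to remove the dependence on $I$. There are only finitely many
monomials $P_i$ of types $(j_i,n_i)$ with $n_i+2j_i\le n_0+2j_0$. For each $I$,
the vectors $(b_i)$ that satisfy (\ref{rec}) on $I$ form a nonempty affine
subspace of a fixed finite-dimensional space. If $I$ is chosen so that this
subspace has the least dimension, then enlarging $I$ does not change it. Any of
its points satisfies (\ref{rec}) for all admissible pairs.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sum Formula}

This section proves (\ref{sum1}) and (\ref{sum2}). Let $S$ be an elliptic K3
surface with a smooth fiber $E$. The following lemma extends to descendents the
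relation $F_g=F_{g-1}\cdot DG_2$ of \cite{ip,le}.

\begin{lemma}\label{chain}
Let $\tau=\tau_{k_1}(\gamma_1)\cdots\tau_{k_n}(\gamma_n)$. There is a polynomial
$p$ over $\Q((q))$ such that $\langle\tau\,\tau_0(pt)^m\rangle=p(m)(DG_2)^m$ for
all $m\ge0$.
\end{lemma}

\begin{proof}
By repeated degeneration to the normal cone of $E$, degenerate $S$ to $S$
followed by a chain of $m+1$ copies of $\P^1\times E$. Put one point condition
on each of the first $m$ copies, and pull back the $\gamma_i$ by the collapsing
map to $S$. Apply the degeneration formula \cite{li}, in its reduced form
\cite{mpt}. The component $S$ carries the reduced class and the copies carry the
ordinary one. Since $(\mathsf s+h\mathsf f)\cdot E=1$, every piece is connected
and has one contact point of order one on each relative divisor. So each of the
first $m$ copies acts as a linear operator on $H^*(E)[[q]]$.

A relative stable map to $\P^1\times E$ of degree one over $\P^1$ contains a
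connected chain of rational sections that joins its two contact points. The
chain is constant in $E$, so the two evaluation maps to $E$ coincide. Each
operator is therefore multiplication by an even class. For a copy that carries
only the point condition, write this class as $T=T_0+T_1\,[pt_E]$. At most $n$
copies carry further markings. Hence
\[
\langle\tau\,\tau_0(pt)^m\rangle=\sum_{l=0}^n\binom ml\int_Ev_l\,T^{m-l},
\]
with classes $v_l\in H^*(E)((q))$ independent of $m$.

For $n=0$ the left side is $(DG_2)^m/\Delta$. Since $(T-T_0)^2=0$, this forces
$T_0=DG_2$. The lemma now follows from $T^k=T_0^k+kT_0^{k-1}T_1[pt_E]$.
\end{proof}

\begin{prop}[Sum Formulas]
Formulas (\ref{sum1}) and (\ref{sum2}) hold.
\end{prop}

\begin{proof}
By the K\"unneth decomposition of the diagonal, we may replace $P$ by a monomial
$\tau$ in $n$ descendents. Let $\partial$ be the derivation
$\tau_k(\gamma)\mapsto\tau_{k-1}(\gamma\cdot pt)$, with $\tau_{-1}=0$. Comparing
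$\psi$ classes under the forgetful map, as in the divisor equation, shows that
an insertion $\tau_0(pt)$ acts as $H+\partial$. These operations commute, and
$\partial^{n+1}\tau=0$. Therefore
\[
\Gamma_m^\tau=\sum_{l=0}^n(-1)^l\binom ml
\big\langle(\partial^l\tau)\,\tau_0(pt)^{m-l}\big\rangle .
\]
Lemma \ref{chain} gives (\ref{sum1}). Each bracket has genus $m+j$ and at most
$m+n$ markings, so Theorem \ref{qm} gives (\ref{sum2}).
\end{proof}

This completes the proof of Theorem \ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cusps, Tacnodes and Triple Points}

For one singular point with $c-\delta=1$ the recursion can be carried out by
hand, following the computation of Diaz and Harris in the plane \cite{dh}. Put
$x=DG_2$ and $G=G_2+\frac1{24}$. Write $X_{\rm cu},Y_{\rm cu}$ for the
coefficients $X_1,Y_1$ of the cusp, and similarly for the tacnode and the
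ordinary triple point.

\begin{prop}
We have
\begin{align*}
X_{\rm cu}&=DG_4-2Dx+x,&
Y_{\rm cu}&=24(x-G),\\
X_{\rm tn}&=(4G-1)Dx+2x^2+x-\tfrac52X_{\rm cu},&
Y_{\rm tn}&=32(3G^2+G-x),\\
X_{\rm tr}&=(x-2G+\tfrac13)Dx-x^2-\tfrac13x+\tfrac23X_{\rm cu},&
Y_{\rm tr}&=Dx+24Gx-48G^2+5x-6G.
\end{align*}
\end{prop}

\begin{proof}
Let $h$ be large compared with $\ell=h-m\ge1$, and take a general linear
subspace of $|L|$ of codimension $m$. Its curves of geometric genus $m$ are
nodal. Their number $\nu_m$ is the coefficient of $q^{h-1}$ in
$\Phi_m=x^m/\Delta$. Let $\mathcal C\to T$ be the family of stable maps over the
normalization $T$ of the curve of members of genus at most $m+1$. By
(\ref{versal}) and Lemma \ref{jets}, the surface $\mathcal C$ is smooth and has
$e=\ell\,\nu_m$ singular fibers, each with one node. Moreover, the map
$\mathcal C\to S\times T$ has only ordinary singularities.

Let $\omega$ be the relative canonical class, and put $\kappa=\omega^2$ and
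$b=\omega\cdot f^*L$. The class $H$ has degree $\nu_{m+1}$ on $T$. The double
point curve in $\mathcal C$ has class $\mathcal D=f^*L+H-\omega$. Let
${\rm cu},{\rm tn},{\rm tr}$ be the numbers of fibers whose images have a cusp,
a tacnode and a triple point. The ramification and triple point formulas
\cite{kle}, and the Hurwitz formula for $\mathcal D\to T$, give
\begin{gather*}
{\rm cu}=\kappa-e+24\nu_{m+1},\qquad
6\,{\rm tr}=\mathcal D(\mathcal D-\omega)+2\,{\rm cu},\\
2\,{\rm tn}+{\rm cu}=\mathcal D(\mathcal D+\omega)-6\,{\rm tr}.
\end{gather*}
Use $(f^*L)^2=f^*L\cdot H=(2h-2)\nu_{m+1}$ and $\omega\cdot H=2m\,\nu_{m+1}$ to
obtain
\begin{equation}\label{tntr}
\begin{aligned}
{\rm tn}&=b+(2m+24)\nu_{m+1}-e-\tfrac52{\rm cu},\\
{\rm tr}&=(h-m-9)\nu_{m+1}-\tfrac12b+\tfrac13e+\tfrac23{\rm cu}.
\end{aligned}
\end{equation}

The other stable maps of genus $m+1$ over our subspace form $\nu_m$ components
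$\CM_{1,1}\times C'$, where $C'$ is smooth of genus $m$. On such a component the
virtual class is $\omega_{C'}-\lambda_1$. The classes $\psi^2$ and
$\psi\cdot ev^*L$ push forward to $\omega_{C'}+\lambda_1$ and $2L|_{C'}$. Thus
these components contribute $0$ to the invariant with insertion $\tau_2(1)$, and
$-\frac1{12}L^2\nu_m$ to the invariant with insertion $\tau_1(L)$. As in
Section 2, all the identities above extend to identities of generating series.

By monodromy invariance, the invariant with $\tau_1(L)$ is $L^2$ times the one
with $\tau_1(\mathsf f)$. Lee's formula
$\langle\tau_1(\mathsf f)\rangle=2G_2/\Delta$ \cite{le} and the splitting
formula of \cite[\S1.3]{o} give
$\langle\tau_1(\mathsf f)\tau_0(pt)^m\rangle=2G_2\Phi_m$. So the series of $b$
is $4D(G\Phi_m)$. The series of $e$ is $(D+1-m)\Phi_m$, and that of $\kappa$ is
$\Gamma_m=\Gamma_m^{\psi^2}$.

By (\ref{k3}), each of the three counts has series
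$(mx^{m-1}X_1+x^mY_1)/\Delta$. Since $D\Delta=-24G_2\Delta$, the formula for
${\rm cu}$ with $m=0,1$ gives
\[
Y_{\rm cu}=\Delta\Gamma_0+24(x-G),\qquad X_{\rm cu}=\Delta\Gamma_1-Dx+x .
\]
By Theorem \ref{qm}, the forms $\Delta\Gamma_0$ and $\Delta\Gamma_1$ are
homogeneous of weights $2$ and $6$. A cusp has codimension two, so
$Y_{\rm cu}=O(q^2)$ and $X_{\rm cu}=O(q^3)$. This forces $\Gamma_0=0$ and
$\Delta\Gamma_1=DG_4-Dx$. The remaining formulas follow from (\ref{tntr}).
\end{proof}

As a check, take $h=3$ and $m=0$. The coefficients of $q^2$ in
$Y_{\rm cu}/\Delta$ and $Y_{\rm tn}/\Delta$ are $1920$ and $320$. These are the
classical numbers of plane sections of a general quartic surface with a cusp and
a node, and with a tacnode.

\begin{thebibliography}{MPT}

\bibitem[BD]{bd} F. Bastianelli and T. Dedieu, {\em The G\"ottsche conjecture
and the G\"ottsche--Yau--Zaslow formula}, arXiv:2611.20847.

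\bibitem[BF]{bf} K. Behrend and B. Fantechi, {\em The intrinsic normal cone},
Invent. Math. {\bf 128} (1997), 45--88.

\bibitem[BL]{bl} J. Bryan and N. C. Leung, {\em The enumerative geometry of K3
surfaces and modular forms}, J. Amer. Math. Soc. {\bf 13} (2000), 371--410.

\bibitem[CL]{cl} H.-L. Chang and J. Li, {\em Semi-perfect obstruction theory and
Donaldson--Thomas invariants of derived objects}, Comm. Anal. Geom. {\bf 19}
(2011), 807--830.

\bibitem[DH]{dh} S. Diaz and J. Harris, {\em Geometry of the Severi variety},
Trans. Amer. Math. Soc. {\bf 309} (1988), 1--34.

\bibitem[F]{f} W. Fulton, {\em Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[G]{g} L. G\"ottsche, {\em A conjectural generating function for numbers
of curves on surfaces}, Comm. Math. Phys. {\bf 196} (1998), 523--533.

\bibitem[GK]{gk} L. G\"ottsche and B. Kikwai, {\em Refined node polynomials via
long edge graphs}, arXiv:1511.02726.

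\bibitem[GLS]{gls} G.-M. Greuel, C. Lossen and E. Shustin, {\em Introduction to
singularities and deformations}, Springer, 2007.

\bibitem[IP]{ip} E. Ionel and T. Parker, {\em The symplectic sum formula for
Gromov--Witten invariants}, Ann. of Math. {\bf 159} (2004), 935--1025.

\bibitem[Ka]{ka} M. Kazarian, {\em Multisingularities, cobordisms, and
enumerative geometry}, Russian Math. Surveys {\bf 58} (2003), 665--724.

\bibitem[KL]{kl} Y.-H. Kiem and J. Li, {\em Localizing virtual cycles by
cosections}, J. Amer. Math. Soc. {\bf 26} (2013), 1025--1050.

\bibitem[Kl]{kle} S. Kleiman, {\em Multiple-point formulas I: Iteration}, Acta
Math. {\bf 147} (1981), 13--49.

\bibitem[KP]{kp} S. Kleiman and R. Piene, {\em Enumerating singular curves on
surfaces}, Contemp. Math. {\bf 241} (1999), 209--238.

\bibitem[KM]{km} F. Knudsen and D. Mumford, {\em The projectivity of the moduli
space of stable curves I}, Math. Scand. {\bf 39} (1976), 19--55.

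\bibitem[Kn]{kn} A. L. Knutsen, {\em On $k$th-order embeddings of K3 surfaces
and Enriques surfaces}, Manuscripta Math. {\bf 104} (2001), 211--237.

\bibitem[KST]{kst} M. Kool, V. Shende and R. P. Thomas, {\em A short proof of
the G\"ottsche conjecture}, Geom. Topol. {\bf 15} (2011), 397--406.

\bibitem[Le]{le} J. Lee, {\em Counting curves in elliptic surfaces by symplectic
methods}, Comm. Anal. Geom. {\bf 14} (2006), 107--134.

\bibitem[Li]{li} J. Li, {\em A degeneration formula of GW-invariants}, J.
Differential Geom. {\bf 60} (2002), 199--293.

\bibitem[LT]{lt} J. Li and Y.-J. Tzeng, {\em Universal polynomials for singular
curves on surfaces}, Compos. Math. {\bf 150} (2014), 1169--1182.

\bibitem[MPT]{mpt} D. Maulik, R. Pandharipande and R. P. Thomas, {\em Curves on
K3 surfaces and modular forms}, J. Topol. {\bf 3} (2010), 937--996.

\bibitem[O]{o} G. Oberdieck, {\em On the descendent Gromov--Witten theory of a
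K3 surface}, Port. Math. {\bf 82} (2025), 357--386; section numbers refer to
arXiv:2308.09074.

\bibitem[OP]{op} A. Okounkov and R. Pandharipande, {\em Gromov--Witten theory,
Hurwitz theory, and completed cycles}, Ann. of Math. {\bf 163} (2006), 517--560.

\bibitem[R]{r} J. V. Rennemo, {\em Universal polynomials for tautological
integrals on Hilbert schemes}, Geom. Topol. {\bf 21} (2017), 253--314.

\bibitem[T]{t} Y.-J. Tzeng, {\em A proof of the G\"ottsche--Yau--Zaslow
formula}, J. Differential Geom. {\bf 90} (2012), 439--472.

\bibitem[Z]{z} A. Zinger, {\em Standard versus reduced genus-one Gromov--Witten
invariants}, Geom. Topol. {\bf 12} (2008), 1203--1241.

\end{thebibliography}
\end{document}
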